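\documentclass[10pt,twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tcolorbox,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\id}{\openone}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\STSR}{\mathcal{STSR}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Limits of the Spatiotemporal Steering Benchmark\\ for Quantum State Transfer beyond Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spatiotemporal steering robustness has been proposed as a benchmark of quantum state transfer (QST). To calibrate it, one needs the noise level at which it vanishes and the largest value it can take. For a sender with arbitrary measurements, these have been known only for qubits. In this work, we determine both exactly for qutrits. A depolarizing qutrit transfer has a local-hidden-state model for all generalized measurements if and only if its visibility is at most $5/12$, and the supremum of the robustness is $7/11$. In dimension $d$, we prove that the critical visibility equals the projective value $(H_d-1)/(d-1)$, where $H_d$ is the harmonic number, up to a relative error $O((\ln\ln d)^2/d)$. The earlier asymptotic bounds were a factor of $50$ apart. As a consequence, the supremum of the robustness is $d/H_d-1+o(1)$. We also give an explicit bound for every $d$. The same thresholds hold for the steering of isotropic states and for the joint measurability of all noisy measurements.
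\end{abstract}

\maketitle

\section{Introduction}

Quantum processors, memories, and networks all depend on quantum state transfer (QST), so it is useful to be able to test that a transfer is not classical. Huang, Lin, Ku, and Chen~\cite{Huang} observed that classical transfer strategies are described by the local-hidden-state (LHS) model of spatiotemporal steering (STS)~\cite{Chen2017}. They proposed the STS robustness as a benchmark and measured it for qubits with three Pauli settings. They also suggested extending it to $d$-level systems, and asked what it reveals about the entanglement that a transfer can distribute. The sender's measurements are untrusted in this test. Its limits must therefore be found over all positive operator-valued measures (POVMs).

For white noise, this is the problem of deciding when a depolarizing channel breaks incompatibility, or equivalently when an isotropic state is unsteerable~\cite{Heinosaari,Ku2022}. For projective measurements, the critical visibility is $(H_d-1)/(d-1)$ with $H_d=\sum_{n=1}^d1/n$~\cite{Wiseman,Almeida}. Zhang and Chitambar~\cite{ZhangChitambar} and Renner~\cite{Renner} showed that POVMs give the same value for $d=2$, and all unital qubit channels have since been treated~\cite{Zhang2026}. For $d>2$, the problem is listed as open in Ref.~\cite{Chitambar}. Barrett's model~\cite{Barrett,Almeida} reaches the visibility
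\begin{equation}\label{eq:barrett}
\frac{(3d-1)(d-1)^{d-1}}{(d+1)d^d},
\end{equation}
which is $8/27$ for qutrits and about $3/(ed)$ for large $d$. The simulation of POVMs by projective measurements due to Kotowski and Oszmaniec~\cite{Kotowski} reaches $0.02$ times the projective value. Very recently, Zhang and Chen~\cite{ZhangChen} solved the corresponding problem for Werner states in every dimension. In our notation their theorem concerns the negative visibility $-1/d$, and for $d>2$ it does not determine the threshold relevant to QST.

In this work, we solve the problem for qutrits, where the POVM threshold equals the projective value $5/12$. We also prove that the ratio of the two thresholds is $1-O((\ln\ln d)^2/d)$, and we give an explicit bound in every dimension. These results fix the range of the benchmark and its optimal relation to the average fidelity, exactly for $d=3$ and up to a vanishing additive error for large $d$. We do not settle whether the thresholds coincide exactly for $d\geq4$.

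Our proofs compare random matrices through their expectations on convex functions. Like the model of Ref.~\cite{ZhangChen}, they act on one component of a random vector at a time and then average over the POVM. There are two new ingredients. The first is an inequality that extracts the \emph{large} components without losing information about them. The second uses the slack in that inequality to undo the distortion caused by nonorthogonal effects.

\section{Benchmarking Quantum State Transfer with Arbitrary Measurements}

In this section, we recall the benchmark and state our results. Sec.~\ref{sec:models} contains the constructions that prove them.

\subsection{Quantum state transfer}

A $d$-level transfer from Alice to Bob, including any decoding, is a channel $\cN$ on $\mathbb{C}^d$. Its average fidelity is $F=\E\,\psi^\dagger\cN(\psi\psi^\dagger)\psi$. Here and below, $\psi$ is a Haar-random unit vector. A transfer with white noise and visibility $\eta$ is
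\begin{equation}
\Delta_\eta(X)=\eta X+(1-\eta)\,\tr(X)\,\id/d ,
\end{equation}
and its fidelity is $F_\eta=\eta+(1-\eta)/d$. We also use the linear map $\Delta_\eta$ with $\eta<0$.

\subsection{Spatiotemporal steering}

Alice measures the state $\id/d$ with one of finitely many POVMs $\{M_{a|x}\}_a$, each with finitely many outcomes and Kraus operators $M_{a|x}^{1/2}$. She sends the resulting state, and Bob obtains the assemblage $\varrho_{a|x}=\cN(M_{a|x})/d$. It satisfies the no-signaling in time (NSIT) condition, meaning that $\sum_a\varrho_{a|x}$ is independent of $x$. An assemblage has an LHS model if it has the form
\begin{equation}
\varrho^{\rm LHS}_{a|x}=\int dP(\lambda)\,P(a|x,\lambda)\,\sigma_\lambda
\end{equation}
with states $\sigma_\lambda$. The STS robustness~\cite{Chen2017,Huang,Piani} is
\begin{equation}\label{eq:stsr}
\STSR=\min\{r\geq0:\ \varrho_{a|x}\leq(1+r)\varrho^{\rm LHS}_{a|x}\ \ \forall a,x\},
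\end{equation}
where the minimum is also over LHS assemblages. We write $\cB(\cN)$ for the supremum of $\STSR$ over Alice's measurements, and define
\begin{equation}
\eta^*_d=\sup\{\eta\in[0,1]:\cB(\Delta_\eta)=0\},\qquad F^*_d=F_{\eta^*_d}.
\end{equation}
Projective measurements give $\eta^*_d\leq\eta^{\rm P}_d\coloneqq(H_d-1)/(d-1)$, that is, $F_d^*\leq H_d/d$~\cite{Wiseman}.

\subsection{Limits of the benchmark}

Our first main result is the exact qutrit threshold,
\begin{equation}\label{eq:main1}
\eta^*_3=\eta_3^{\rm P}=\frac{5}{12}.
\end{equation}
The second is that, as $d\to\infty$,
\begin{equation}\label{eq:main2}
\eta^*_d=\frac{H_d-1}{d-1}\left[1-O\!\left(\frac{(\ln\ln d)^2}{d}\right)\right].
\end{equation}
The third is that, for every $d\geq2$,
\begin{equation}\label{eq:main3}
\eta^*_d\geq\eta_d>\frac{\ln d-1}{d},
\end{equation}
where $\eta_d$ is the unique solution in $(0,1)$ of
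\begin{equation}\label{eq:root}
\frac{\eta}{1+d\eta}=\left[\frac{d-1+\eta}{d(1+\eta)}\right]^d .
\end{equation}
For $d=2$, this recovers the known value $1/2$. Table~\ref{tab} lists other values.

\begin{table}[t]
\caption{Bounds on $\eta_d^*$, obtained by evaluating the stated formulas to three decimals. For $d=3$, Eq.~\eqref{eq:main1} closes the remaining gap.}
\label{tab}
\begin{tabular}{lccccc}
\hline\hline
$d$ & 3 & 4 & 5 & 10 & 100\\
\hline
Barrett's model, Eq.~\eqref{eq:barrett} & 0.296 & 0.232 & 0.191 & 0.102 & 0.011\\
Lower bound $\eta_d$ & 0.413 & 0.355 & 0.314 & 0.206 & 0.039\\
Upper bound $\eta^{\rm P}_d$ & 0.417 & 0.361 & 0.321 & 0.214 & 0.042\\
\hline\hline
\end{tabular}
\end{table}

The threshold controls the whole scale of the benchmark. With $(z)_+=\max(z,0)$, we have
\begin{subequations}\label{eq:scale}
\begin{align}
\cB(\cN)&\geq(dF/H_d-1)_+,\label{eq:scalea}\\
\cB(\Delta_\eta)&\leq(F_\eta/F^*_d-1)_+,\label{eq:scaleb}\\
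\STSR&\leq1/F^*_d-1.\label{eq:scalec}
\end{align}
\end{subequations}
These hold for every channel, every $\eta\in[0,1]$, and every NSIT assemblage on $\mathbb{C}^d$, respectively (see Appendix~\ref{app:scale}). The first is the known fidelity witness~\cite{Wiseman,Hsieh}. Our results show that no other choice of measurements improves on it for a depolarizing qutrit transfer:
\begin{equation}\label{eq:qutritscale}
\cB(\Delta_\eta)=\left(\frac{18F_\eta}{11}-1\right)_+,\qquad \sup_{\cN}\cB(\cN)=\frac7{11}.
\end{equation}
Thus STS can certify every qutrit transfer with $F>11/18$, and this number cannot be lowered. For large $d$, Eq.~\eqref{eq:main2} gives $1/F_d^*-d/H_d=O((\ln\ln d)^2/\ln d)$. Hence, uniformly in $\eta$,
\begin{equation}
\begin{split}
\cB(\Delta_\eta)&=(dF_\eta/H_d-1)_++o(1),\\
\sup_{\cN}\cB(\cN)&=d/H_d-1+o(1).
\end{split}
\end{equation}

\section{Construction of the Classical Strategies}\label{sec:models}

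In this section, we reduce the search for an LHS model to a comparison of random matrices. We then prove Eqs.~\eqref{eq:main3}, \eqref{eq:main1}, and \eqref{eq:main2}, in that order.

\subsection{Reduction to convex functions}

We call a POVM $\{G_b\}$ \emph{simulable} if $G_b=d\,\E[p(b|\psi)\psi\psi^\dagger]$ for some response probabilities $p(b|\psi)$. For a fixed outcome set, the simulable POVMs form a compact convex set. Let $\eta^{\rm u}_d$ be the largest $\eta$ such that $\{\Delta_\eta(M_b)\}$ is simulable for every POVM. The hidden ensemble is the same for all POVMs, so $\eta^{\rm u}_d\leq\eta^*_d$. We will bound $\eta_d^{\rm u}$ from below.

Merging outcomes preserves simulability. We may therefore assume that $M_a=\alpha_aP_a$ with rank-one projectors $P_a$, so that $\sum_a\alpha_a=d$. We put $Q_a=\id-P_a$ and
\begin{equation}
\cT(X)=\sum_a\alpha_a\tr(P_aX)P_a .
\end{equation}
This map is unital and trace preserving. It is also a positive semidefinite operator for the Hilbert--Schmidt inner product.

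A \emph{test function} is a smooth convex function $\Phi$ on Hermitian matrices with bounded first and second derivatives. For random Hermitian matrices, we write $X\succeq Y$ if $\E\Phi(X)\geq\E\Phi(Y)$ for all test functions. This relation is transitive, and it is preserved by affine maps and by mixtures. Suppose that $Y$ comes with a random label, and let $\E[Y;b]$ be the expectation of $Y$ times the indicator that the label is $b$. Then
\begin{equation}\label{eq:crit}
\psi\psi^\dagger\succeq Y\quad\Longrightarrow\quad\{d\,\E[Y;b]\}\text{ is simulable}.
\end{equation}
This is the standard separation argument~\cite{Blackwell,Nguyen}. If the conclusion failed, there would be Hermitian matrices $A_b$ with
\begin{equation*}
\E\max_b\psi^\dagger A_b\psi<\sum_b\tr(A_b\E[Y;b])\leq\E\max_b\tr(A_bY).
\end{equation*}
This is impossible, because $\max_b\tr(A_bX)$ is the uniform limit of the test functions $n^{-1}\ln\sum_be^{n\tr(A_bX)}$.

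Let $g$ be a standard complex Gaussian vector, so that $\E gg^\dagger=\id$. Its direction is Haar random and independent of its length, and the maximum above is homogeneous. The same argument therefore shows that $gg^\dagger\succeq Z$ makes $\{\E[Z;b]\}$ simulable.

\subsection{A strategy for every dimension}\label{sec:onestep}

The overlap $u=\psi^\dagger P_a\psi$ has the density $f(u)=(d-1)(1-u)^{d-2}$ on $[0,1]$. For a threshold $t\in(0,1)$, let $I_n=\int_0^tu^nf(u)\,du$ and
\begin{equation}\label{eq:const}
c=\frac{I_2}{I_1},\quad S=cI_0-I_1,\quad \mu=\int_{u>t}(u-c)f(u)\,du .
\end{equation}
Then $0<c<t$, $S>0$, and $\mu=1/d-c+S>0$. We also put $\delta=S/(d-1)$.

Draw $a$ with probability $\alpha_a/d$. Independently, draw $u>t$ with density $(u-c)f(u)/\mu$. Let $h$ be a uniform unit vector in the range of $Q_a$, and set
\begin{equation}\label{eq:Y}
Y=uP_a+(1-u)hh^\dagger .
\end{equation}
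Our key inequality is
\begin{equation}\label{eq:key}
\psi\psi^\dagger\succeq\Gamma_\varepsilon(Y)\qquad\text{for }0\leq\varepsilon\leq\frac1{2d}.
\end{equation}
Here $\Gamma_\varepsilon$ is the linear map that fixes $\id$ and acts on traceless matrices as
\begin{equation}\label{eq:Gamma}
\Gamma_\varepsilon=\mu\,[\mu+\delta-\delta\varepsilon(1-\cT)]^{-1}.
\end{equation}
Appendix~\ref{app:key} proves Eq.~\eqref{eq:key}, together with the simpler relation
\begin{equation}\label{eq:werner}
\psi\psi^\dagger\succeq\Delta_\tau(hh^\dagger),
\end{equation}
where $\tau\in[0,1]$ is independent of $(a,h)$ and has density $(d-1)\tau^{d-2}$. With the label $a$, Eq.~\eqref{eq:werner} shows that $\{\Delta_{-1/d}(M_a)\}$ is simulable for every POVM. This last statement is the theorem of Ref.~\cite{ZhangChen}.

Now take $\varepsilon=0$ in Eq.~\eqref{eq:key} and use the label $a$. Since $\int_0^tu(u-c)f\,du=0$, the variable $u$ in Eq.~\eqref{eq:Y} satisfies
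\begin{equation}\label{eq:meanu}
\mu\,\E u=\frac{2}{d(d+1)}-\frac cd .
\end{equation}
By Eq.~\eqref{eq:crit}, every POVM is simulable at the visibility
\begin{equation}\label{eq:etat}
\frac{\mu}{\mu+\delta}\,\frac{d\,\E u-1}{d-1}=\frac{\frac{d-1}{d(d+1)}-S}{(d-1)(\frac1d-c)+dS}.
\end{equation}
Appendix~\ref{app:root} gives a value of $t$ for which this equals $\eta_d$, and completes the proof of Eq.~\eqref{eq:main3}.

\subsection{The optimal qutrit strategy}

Let $d=3$ and $t=1/3$. Then $I_0=5/9$, $I_1=7/81$, and $I_2=1/54$, so
\begin{equation}
c=\frac3{14},\quad\mu=\frac{86}{567},\quad\delta=\frac{37}{2268},\quad\mu\,\E u=\frac2{21}.
\end{equation}
The vector $h$ in Eq.~\eqref{eq:Y} is now a Haar-random qubit state. On its space, the nonzero operators $Q_aM_bQ_a=\beta_be_be_b^\dagger$, with unit vectors $e_b$, form a POVM. So do the antipodal effects $\beta_b(Q_a-e_be_b^\dagger)$. We apply Eq.~\eqref{eq:werner} in dimension two to the latter POVM, conditionally on $(a,u)$. This gives
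\begin{equation}
Y\succeq Y'=uP_a+y\,e_be_b^\dagger+z\,(Q_a-e_be_b^\dagger).
\end{equation}
Here $b$ has conditional probability $\beta_b/2=\tr(Q_aM_b)/2$, and $y,z=(1-u)(1\pm\tau)/2$ with $\tau$ uniform on $[0,1]$. The scalars $(u,y,z)$ are independent of $(a,b)$.

We use the label $a$ if $u\geq y$, and the label $b$ otherwise. To compute the effects $G_j=3\,\E[Y';j]$, we use
\begin{align*}
\sum_a\alpha_aQ_aM_jQ_a&=M_j+\cT(M_j),\\
\sum_a\alpha_a\tr(Q_aM_j)P_a&=\alpha_j\id-\cT(M_j).
\end{align*}
We fix the scalars and drop multiples of $\id$. The case $u\geq y$ contributes $(3u-1)M_j/2$. The case $y>u$ contributes
\begin{multline*}
\frac{y-z}2[M_j+\cT(M_j)]-\frac{u-z}2\cT(M_j)\\
=\frac{3y-1}2M_j-\frac{y-u}2(1-\cT)(M_j).
\end{multline*}
In both cases the label is $j$ with probability $\alpha_j/3$. Thus $\tr\,G_j=\alpha_j$, which fixes the multiple of $\id$, and
\begin{equation}\label{eq:G3}
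G_j=\Delta_v(M_j)-w(1-\cT)(M_j),
\end{equation}
where $v=[3\,\E\max(u,y)-1]/2$ and $w=\E(y-u)_+/2$.

Given $u$, the variable $y$ is uniform on $[(1-u)/2,1-u]$. The conditional mean of $(y-u)_+$ is therefore $(1-2u)^2/(1-u)$ for $1/3<u<1/2$, and zero for $u\geq1/2$. Hence
\begin{equation*}
\mu\,\E(y-u)_+=\int_{1/3}^{1/2}2\Big(u-\frac3{14}\Big)(1-2u)^2du=\frac1{504}.
\end{equation*}
It follows that
\begin{equation*}
(\mu v,\ \mu w,\ \mu+\delta,\ \delta)=\frac{(635,\ 9,\ 1524,\ 148)}{9072}.
\end{equation*}
We choose $\varepsilon=27/185$. This is less than $1/6$, so Eq.~\eqref{eq:key} applies. With this choice,
\begin{equation}
\mu v=\frac5{12}(\mu+\delta),\qquad\mu w=\frac5{12}\,\delta\varepsilon .
\end{equation}
Comparing Eqs.~\eqref{eq:Gamma} and \eqref{eq:G3}, we see that the dependence on $\cT$ cancels:
\begin{equation}
\Gamma_\varepsilon(G_j)=\Delta_{5/12}(M_j).
\end{equation}
Since $\psi\psi^\dagger\succeq\Gamma_\varepsilon(Y')$, this POVM is simulable. Together with $\eta_3^*\leq\eta_3^{\rm P}=5/12$, this proves Eq.~\eqref{eq:main1}. $\blacksquare$

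\subsection{High dimensions}\label{sec:high}

For a projective measurement, the optimal response reports the largest component of $g$. We imitate this for a POVM by extracting successive records. In this subsection, $c$, $S$, and $\mu$ are defined by Eq.~\eqref{eq:const} with $f(u)=e^{-u}$ on $[0,\infty)$ and with a variable threshold $\ell>0$. We set $y_0=\ln(d/\ln d)\geq1$.

\begin{tcolorbox}[title=Record Process]
The state consists of a subspace of dimension $D$, a rank-one POVM on it, and numbers $s,\tau,y$. Put $\ell=(y-s)/\tau$. Start from $\mathbb{C}^d$, $\{M_a\}$, and $(s,\tau,y)=(0,1,y_0)$.
\begin{enumerate}[label=(\arabic*)]
\item Evolve by $\dot\tau=-\tau$ and $\dot s=\tau S(\ell)$ until a clock of rate $D\mu(\ell)$ rings.
\item Draw $u>\ell$ with density $(u-c)e^{-u}/\mu$. Replace $y$ by the new record $s+\tau u$.
\item Independently, draw an effect with probability equal to its trace divided by $D$. Note its label and its direction.
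\item Remove this direction from the subspace, compress the POVM to what remains, and return to (1).
\end{enumerate}
The process ends if $D=0$ or if the clock never rings again.
\end{tcolorbox}

Let $y_1<\dots<y_N$ be the records, $a_j$ their labels, and $e_j$ their orthonormal directions. From now on, $s$ denotes its final or limiting value. Appendix~\ref{app:record} proves that $0\leq s\leq1$ and
\begin{subequations}\label{eq:record}
\begin{gather}
gg^\dagger\succeq Z\coloneqq s\id+\sum_{j=1}^N(y_j-s)e_je_j^\dagger,\label{eq:reca}\\
\Pr(y_N\leq z)=(1-e^{-z})^d\quad\text{for }z\geq y_0,\label{eq:recb}\\
\Pr(N>j)\leq2^{-j}\ln d .\label{eq:recc}
\end{gather}
\end{subequations}
Thus, above $y_0$, the last record has the same law as the largest squared component of $g$, although only $O(\ln\ln d)$ directions are typically removed.

Steps (3) and (4) are the sampling algorithm for a determinantal process~\cite{Hough}. They do not involve the scalars, so we can generate all of $(a_j,e_j)_{j\leq d}$ independently of $(N,s,y_1,\dots,y_N)$. Let $\Pi_k=\sum_{j\leq k}e_je_j^\dagger$. Given the first $k$ draws, $e_{k+1}e_{k+1}^\dagger$ has mean $(\id-\Pi_k)/(d-k)$. By induction,
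\begin{equation}\label{eq:flag}
\E\,e_je_j^\dagger=\id/d,\qquad\Pr(a_j=b)=\alpha_b/d .
\end{equation}

We use the label $a_N$, or $a_1$ if $N=0$. The POVM $G_b=\E[Z;b]$ is simulable. Its traces are $\alpha_b$, because $\E\,\tr Z=d$ and the label is independent of the scalars. For $N\geq1$, write $k=N-1$, $\Pi=\Pi_k$, $Q=\id-\Pi$, and $B=\sum_{j\leq k}(y_j-s)e_je_j^\dagger$. Given the scalars, the contribution to $G_b$ is
\begin{equation*}
\frac1{d-k}\,\E\big[(y_N-s)QM_bQ+\tr(QM_b)(s\id+B)\big].
\end{equation*}
We expand $Q$ and use Eq.~\eqref{eq:flag}. Up to a multiple of $\id$, we obtain
\begin{equation}\label{eq:Gd}
d\,G_b=vM_b+R_+(M_b)-R_-(M_b),
\end{equation}
where, with all expectations restricted to $N\geq1$,
\begin{align*}
v&=\E\,\frac{d-2k}{d-k}(y_N-s),\\
R_+(M)&=\E\,\frac d{d-k}(y_N-y_0)\Pi M\Pi,\\
R_-(M)&=\E\,\frac d{d-k}\big[\tr(\Pi M)B-(y_0-s)\Pi M\Pi\big].
\end{align*}
Both maps $R_\pm$ are positive. For $R_-$, this follows from $B\geq(y_0-s)\Pi\geq0$ and from $\Pi M\Pi\leq\tr(\Pi M)\Pi$ for $M\geq0$. By Eq.~\eqref{eq:flag}, $R_\pm(\id)=w_\pm\id$ and $\tr R_\pm(M)=w_\pm\tr M$, where
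\begin{equation*}
w_+=\E\,\frac{k(y_N-y_0)}{d-k},\quad w_-=\E\,\frac{k(\tr B-y_0+s)}{d-k}.
\end{equation*}
Hence $\{R_\pm(M_b)/w_\pm\}$ are POVMs with traces $\alpha_b$. A term with $w_\pm=0$ is simply omitted. The numbers $v$ and $w_\pm$ do not depend on the POVM.

We cancel the two error terms by mixing. Put $\eta=\eta^{\rm u}_d$, which is positive by Sec.~\ref{sec:onestep}. Mix the three simulable POVMs
\begin{equation*}
G_b,\qquad\Delta_{-1/d}\!\left(\frac{R_+(M_b)}{w_+}\right),\qquad\Delta_\eta\!\left(\frac{R_-(M_b)}{w_-}\right)
\end{equation*}
with weights proportional to $1$, $w_+$, and $w_-/(d\eta)$. By Eq.~\eqref{eq:Gd}, the result is $\Delta_{\eta'}(M_b)$ with $\eta'=v/(d+dw_++w_-/\eta)$. This holds for every POVM, so $\eta'\leq\eta$, or
\begin{equation}\label{eq:boot}
d\,\eta^{\rm u}_d\geq\frac{v-w_-}{1+w_+}.
\end{equation}

It remains to estimate the three numbers. Let $L=\ln\ln d$. Equation~\eqref{eq:recb} gives $\Pr(y_N-y_0>z)\leq e^{-z}\ln d$. Together with Eq.~\eqref{eq:recc}, this shows that the $n$th moments of $N$ and of $y_N-y_0$ are $O(L^n)$ for each fixed $n$. The event $k>d/2$ has exponentially small probability, and outside it $1/(d-k)\leq2/d$. Using $\tr B\leq ky_N$ and the Cauchy--Schwarz inequality, we find
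\begin{equation*}
w_+=O(L^2/d),\qquad w_-=O(L^2\ln d/d).
\end{equation*}
The maximum of $d$ independent unit exponentials has mean $H_d$. Equation~\eqref{eq:recb} therefore gives $\E y_N\geq H_d$, and it also gives $\Pr(N=0)\leq1/d$. Since $0\leq s\leq1$,
\begin{equation*}
v\geq H_d-1-\frac{y_0}d-\E\,\frac{ky_N}{d-k}=H_d-1-O\!\left(\frac{L\ln d}d\right).
\end{equation*}
Inserting these estimates in Eq.~\eqref{eq:boot} yields $\eta^{\rm u}_d\geq\eta_d^{\rm P}[1-O(L^2/d)]$, which proves Eq.~\eqref{eq:main2}. $\blacksquare$

\section{Discussion}

In this work, we have calibrated the STS benchmark against arbitrary measurements. For depolarizing qutrit transfer, generalized measurements give no advantage over projective ones, either in the noise threshold or in the attainable robustness. In high dimension, their possible advantage in robustness tends to zero, while the range of the benchmark grows as $d/H_d$.

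The Choi state of $\Delta_\eta$ is the isotropic state of visibility $\eta$. Measuring $M$ on one half leaves the other half in the unnormalized state $\Delta_\eta(M^{T})/d$. Equations~\eqref{eq:main1}--\eqref{eq:main3} therefore also apply to the POVM steering threshold of isotropic states, and they give Bell-local models for all POVMs below it.

Our results also bear on the question about entanglement distribution in Ref.~\cite{Huang}, through the argument of Ref.~\cite{Designolle}. Suppose that the Choi state of a transfer has Schmidt number at most $n$. The channel then has Kraus operators of rank at most $n$, so Bob's assemblage is a mixture of NSIT assemblages on $n$-dimensional spaces. By convexity and Eq.~\eqref{eq:scalec}, $\STSR\leq1/F^*_n-1$. In particular, $\STSR>7/11$ certifies Schmidt number at least four, for any number of settings and outcomes. A perfect qutrit transfer shows that this constant is optimal. For a small fixed number of settings, smaller constants are available~\cite{Designolle,Designolle2025}.

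Two questions remain. Is $\eta^*_d=\eta^{\rm P}_d$ for every $d\geq4$? Can the qutrit response functions, which we obtain by separation, be written in closed form?

\appendix

\section{Proof of Eq.~\eqref{eq:scale} in the main text}\label{app:scale}

For a Haar-random basis $\{P_a\}$ and any fixed unit vector $\phi$, we have $\E\max_a\phi^\dagger P_a\phi=H_d/d$ and $\E\sum_a\tr[P_a\cN(P_a)]/d=F$. Fix $\epsilon>0$. By uniform continuity, there are finitely many bases $\{P_{a|x}\}$ with probabilities $q_x$ that reproduce both averages within $\epsilon$, uniformly in $\phi$. The functional $\sum_{a,x}q_x\tr(P_{a|x}\varrho_{a|x})$ is then at most $H_d/d+\epsilon$ on LHS assemblages, and at least $F-\epsilon$ on Bob's assemblage. Equation~\eqref{eq:stsr} gives $F-\epsilon\leq(1+\STSR)(H_d/d+\epsilon)$, which proves Eq.~\eqref{eq:scalea}.

Next, let $0\leq\eta_0<\eta_d^*$. Channels preserve LHS models, so $\cB(\Delta_\eta)=0$ for $0\leq\eta\leq\eta_0$. For $\eta_0\leq\eta\leq1$ and $M\geq0$,
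\begin{equation}\label{eq:dom}
\Delta_\eta(M)\leq(F_\eta/F_{\eta_0})\,\Delta_{\eta_0}(M).
\end{equation}
It suffices to check this for a rank-one projector. The two sides then agree on its range, and the right side is at least as large on its kernel. Letting $\eta_0\to\eta_d^*$ proves Eq.~\eqref{eq:scaleb}.

Finally, every NSIT assemblage can be written as $\rho^{1/2}M_{a|x}\rho^{1/2}$ with a state $\rho$ and POVMs $\{M_{a|x}\}$. Since $\cB(\Delta_{\eta_0})=0$, there is a POVM $\{C_\lambda\}$ with $\Delta_{\eta_0}(M_{a|x})=\sum_\lambda P(a|x,\lambda)C_\lambda$. Hence $\rho^{1/2}\Delta_{\eta_0}(M_{a|x})\rho^{1/2}$ is an LHS assemblage. Equation~\eqref{eq:dom} with $\eta=1$ now proves Eq.~\eqref{eq:scalec}. $\blacksquare$

\section{Proof of Eqs.~\eqref{eq:key} and \eqref{eq:werner} in the main text}\label{app:key}

We first prove an inequality for a single projector $P=\phi\phi^\dagger$, and then average it over the POVM. Throughout, $X=\psi\psi^\dagger$, $\Phi$ is a test function, and $\Phi'(X)[A]$ is its derivative in the direction $A$.

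\emph{Step 1: an identity.} Write $\psi=\sqrt u\,e^{i\theta}\phi+\sqrt{1-u}\,h$. In this appendix $u$ has the density $f$, the phase $\theta$ is uniform, and $h$ is a uniform unit vector orthogonal to $\phi$. The three are independent. Define
\begin{equation*}
W(u,r)=\E_{\theta,h}\Phi\big(uP+(1-u)hh^\dagger+rC\big),
\end{equation*}
where $C=e^{i\theta}\phi h^\dagger+e^{-i\theta}h\phi^\dagger$. The function $W$ is jointly convex and even in $r$. For $r\geq0$, its partial derivative $W_r$ is therefore nonnegative and $O(r)$.

From now on, $r=\sqrt{u(1-u)}$ and $m(u)=W(u,r)=\E[\Phi(X)|u]$. Then $m'$ is bounded and $m''=O(r^{-2})$. Since $r''=-1/(4r^3)$, convexity of $W$ gives
\begin{equation}\label{eq:m2}
m''\geq-\frac{W_r}{4r^3}.
\end{equation}
The conditional mean of $\Phi'(X)[X-P]$ given $u$ is
\begin{equation*}
-(1-u)W_u+rW_r=-(1-u)m'+\frac{1-u}{2r}W_r .
\end{equation*}
Integrating by parts against $f$, we obtain
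\begin{equation}\label{eq:ident}
\frac{\E\,\Phi'(X)[X-P]}{d-1}=m(0)-\E\Phi(X)+J,
\end{equation}
where
\begin{equation*}
J=\int_0^1(1-u)^{d-1}\frac{W_r}{2r}\,du\geq0 .
\end{equation*}

\emph{Step 2: proof of Eq.~\eqref{eq:werner}.} Drop $J$ in Eq.~\eqref{eq:ident} and average over $P=P_a$ with weights $\alpha_a/d$. This turns $X-P$ into $X-\id/d$. Apply the result to the test function $\Phi\circ\Delta_\tau$. For $A(\tau)=\E\Phi(\Delta_\tau(X))$ and fixed $\tau$, it reads
\begin{equation*}
\tau A'(\tau)+(d-1)A(\tau)\geq(d-1)\,\E\Phi(\Delta_\tau(hh^\dagger)).
\end{equation*}
Multiplying by $\tau^{d-2}$ and integrating over $[0,1]$ proves Eq.~\eqref{eq:werner}.

\emph{Step 3: a kernel bound.} For $0\leq u\leq t$, let
\begin{equation*}
\kappa(u)=\int_u^t(z-u)(z-c)f(z)\,dz .
\end{equation*}
Then $\kappa''=(u-c)f$ and $\kappa(t)=\kappa'(t)=0$. By Eq.~\eqref{eq:const}, $\kappa(0)=0$ and $\kappa'(0)=S$. We claim that
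\begin{equation}\label{eq:kappa}
0\leq\kappa(u)\leq Su(1-u)^d .
\end{equation}
On $[c,t]$, the function $\kappa$ is convex with a double zero at $t$, so it is nonnegative. On $[0,c]$, it is concave with nonnegative endpoint values. This proves the lower bound.

For the upper bound, note that
\begin{equation}\label{eq:Sc}
\frac Sc=I_0-\frac{I_1^2}{I_2}=\min_{p\in\mathbb{R}}\int_0^t(1-pu)^2f\,du<\frac{d-1}{2d},
\end{equation}
because the last number is the value of the minimum for $t=1$. Put $\chi=Su(1-u)^d-\kappa$. Then $\chi(0)=\chi'(0)=0$, $\chi(t)>0$, and
\begin{equation*}
\frac{\chi''}{(1-u)^{d-2}}=dS[(d+1)u-2]-(d-1)(u-c).
\end{equation*}
The right side is affine in $u$, and it is positive at $u=0$ by Eq.~\eqref{eq:Sc}. So $\chi$ is convex, and hence nonnegative, on an initial interval. On the rest of $[0,t]$, if any, it is concave with nonnegative endpoint values. This proves Eq.~\eqref{eq:kappa}.

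\emph{Step 4: the inequality for one projector.} Two integrations by parts, followed by Eqs.~\eqref{eq:m2} and \eqref{eq:kappa}, give
\begin{equation}\label{eq:low}
Sm(0)+\int_0^t(u-c)fm\,du=\int_0^t\kappa m''du\geq-\frac{SJ}2 .
\end{equation}
We combine this with $S$ times Eq.~\eqref{eq:ident}, and use $m(u)\geq W(u,0)$ for $u>t$. The result is
\begin{multline}\label{eq:one}
\E[(u-c+S)\Phi(X)]+\delta\,\E\,\Phi'(X)[X-P]\\
\geq\int_t^1(u-c)f\,W(u,0)\,du+\frac{SJ}2 .
\end{multline}
The last term is the slack that we use for qutrits. Put $\mathcal{L}_P(X)=(PX+XP)/2-PXP$, which equals $rC/2$. Since $u\leq1$ and $W_r\geq0$,
\begin{equation*}
SJ=\delta\,\E\frac{rW_r}{2u}\geq\delta\,\E\frac{rW_r}2=\delta\,\E\,\Phi'(X)[\mathcal{L}_P(X)]\geq0 .
\end{equation*}
For $0\leq\varepsilon\leq1/(2d)$, we may therefore replace $SJ/2$ in Eq.~\eqref{eq:one} by $d\varepsilon\delta\,\E\,\Phi'(X)[\mathcal{L}_P(X)]$.

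\emph{Step 5: averaging.} Average over $P=P_a$ with weights $\alpha_a/d$. The quantities $u=\tr(PX)$, $P$, and $d\,\mathcal{L}_P$ average to $1/d$, $\id/d$, and $1-\cT$, respectively. With the linear map $\mathcal{K}=1-\Delta_0-\varepsilon(1-\cT)$, we obtain
\begin{equation*}
\mu\,\E\Phi(X)+\delta\,\E\,\Phi'(X)[\mathcal{K}(X)]\geq\mu\,\E\Phi(Y).
\end{equation*}
A convex function lies above its tangent planes, so the left side is at most $\mu\,\E\Phi(X+\delta\mathcal{K}(X)/\mu)$. Thus $(1+\delta\mathcal{K}/\mu)(X)\succeq Y$. The map $\mathcal{K}$ annihilates $\id$, and its eigenvalues on traceless matrices are at least $1-\varepsilon>0$. Hence $1+\delta\mathcal{K}/\mu$ is invertible, and its inverse is $\Gamma_\varepsilon$. Applying $\Gamma_\varepsilon$ to both sides proves Eq.~\eqref{eq:key}. $\blacksquare$

\section{Proof of Eq.~\eqref{eq:main3} in the main text}\label{app:root}

On $[0,1]$, the left side of Eq.~\eqref{eq:root} increases from $0$ to $1/(d+1)$. The right side is positive and nonincreasing, and it ends at $2^{-d}<1/(d+1)$. So there is a unique root $\eta=\eta_d$. Choose
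\begin{equation*}
t=\frac{1+(d-1)\eta}{d(1+\eta)},\quad\text{so that}\quad(1-t)^d=\frac{\eta}{1+d\eta}.
\end{equation*}
Direct integration, followed by substitution of these two relations, gives
\begin{align*}
tI_0-I_1&=\frac{dt-1+(1-t)^d}d=\frac{t(d-1)\eta}{1+d\eta},\\
tI_1-I_2&=\frac{(d+1)t-2+(1-t)^d[2+(d-1)t]}{d(d+1)}\\
&=\frac{t(d-1)}{d(1+d\eta)}\Big(\eta-\frac1{d+1}\Big).
\end{align*}
By Eq.~\eqref{eq:const}, $tS=c(tI_0-I_1)-(tI_1-I_2)$. Hence
\begin{equation*}
(1+d\eta)S=(d-1)c\eta-\frac{d-1}d\Big(\eta-\frac1{d+1}\Big).
\end{equation*}
After rearranging, this says that the visibility in Eq.~\eqref{eq:etat} equals $\eta$. Therefore $\eta_d^{\rm u}\geq\eta_d$.

At $\eta=1/(d+1)$, the two sides of Eq.~\eqref{eq:root} are $1/(2d+1)$ and $[d/(d+2)]^d$. The second is larger. This is checked directly for $d=2,3$, and for $d\geq4$ it exceeds $e^{-2}>1/9$. Thus $\eta_d>1/(d+1)$, and Eq.~\eqref{eq:root} gives
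\begin{equation*}
\frac1d>\frac{\eta_d}{1+d\eta_d}\geq\Big(\frac d{d+1}\Big)^d(1+\eta_d)^{-d}\geq e^{-1-d\eta_d}.
\end{equation*}
Taking logarithms yields $d\eta_d>\ln d-1$. $\blacksquare$

\section{Proof of Eq.~\eqref{eq:record} in the main text}\label{app:record}

\emph{Step 1: the Gaussian inequality.} Let $X=gg^\dagger$ in dimension $D\geq1$, and write $g=\sqrt u\,e^{i\theta}\phi+h$. Now $u$ has density $f=e^{-u}$, and $h$ is a standard Gaussian vector orthogonal to $\phi$, with $h=0$ if $D=1$. We repeat Appendix~\ref{app:key} with threshold $\ell$, with $r=\sqrt u$, and with
\begin{equation*}
W(u,r)=\E_{\theta,h}\Phi(uP+hh^\dagger+rC).
\end{equation*}
Again $r''=-1/(4r^3)$, so Eq.~\eqref{eq:m2} holds. Since $m'=W_u+W_r/(2r)$, Eq.~\eqref{eq:ident} becomes
\begin{equation*}
-\E\,\Phi'(X)[P]=m(0)-\E\Phi(X)+J,\qquad J=\E\frac{W_r}{2r}.
\end{equation*}
Equation~\eqref{eq:Sc} becomes $S/c<1/2$. For $\chi=Sue^{-u}-\kappa$, the function $e^u\chi''=S(u-2)-(u-c)$ is affine and positive at zero. As before, $0\leq\kappa\leq Sue^{-u}$, and Eq.~\eqref{eq:low} follows. Consequently,
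\begin{multline*}
\E[(u-c+S)\Phi(X)]-S\,\E\,\Phi'(X)[P]\\
\geq\int_\ell^\infty(u-c)e^{-u}W(u,0)\,du .
\end{multline*}
We sum this over a POVM with weights $\alpha_a$. Here $\mu=1-c+S$. Also, $\E[(\|g\|^2-D)\Phi(X)]=\E\,\Phi'(X)[X]$, because both sides are the derivative of $\E\Phi(\tau X)$ at $\tau=1$. We obtain
\begin{multline}\label{eq:gauss}
D\mu\,\E\Phi(X)+\E\,\Phi'(X)[X-S\id]\\
\geq D\mu\,\E\Phi(uP_a+hh^\dagger).
\end{multline}
On the right, $u$ and $a$ are drawn as in steps (2) and (3) of the record process.

\emph{Step 2: proof of Eq.~\eqref{eq:reca}.} Consider one stage of the process, and let $\xi$ be the time since it began. The number $c$ is the mean of the density $ue^{-u}$ conditioned on $u\leq\ell$. Thus $c<\min(\ell,2)$ and $0<S<\min(\ell/2,1)$. It follows that $s$ increases and $s+\tau$ decreases, so $0\leq s\leq1$ throughout the process. It also follows that $\dot\ell=\ell-S\geq\ell/2$, so $\ell$ increases to infinity if the clock does not ring.

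Put $\omega(\xi)=\exp(-\int_0^\xi\mu)$, so that $\omega^D$ is the probability that the clock has not rung. Let $A(\xi)=\E\Phi(s\id+\tau X)$. Applying Eq.~\eqref{eq:gauss} to the test function $X\mapsto\Phi(s\id+\tau X)$ gives $D\mu A-\dot A\geq D\mu V$, where
\begin{equation*}
V(\xi)=\E\Phi\big((s+\tau u)P_a+sQ_a+\tau hh^\dagger\big).
\end{equation*}
Multiplying by $\omega^D$ and integrating yields
\begin{equation*}
A(0)\geq\omega(\infty)^D\Phi(s(\infty)\id)+\int_0^\infty D\mu\,\omega^DV\,d\xi .
\end{equation*}
The right side is the expectation of $\Phi$ after one stage. If a record occurs, the part $sQ_a+\tau hh^\dagger$ has the same form as $s\id+\tau X$, in dimension $D-1$. Induction on $D$ proves Eq.~\eqref{eq:reca}.

\emph{Step 3: proof of Eq.~\eqref{eq:recb}.} Start from any state, and fix $z\geq y$. Put $\nu=(z-s)/\tau$ and $q=1-e^{-\nu}$. We claim that the final value of $y$ is at most $z$ with probability $q^D$. This is clear for $D=0$. Along the flow, $\dot\nu=\nu-S$, so
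\begin{align*}
\frac{d(\omega q)}{d\xi}&=\omega\,[-\mu+e^{-\nu}(\nu+1-c)]\\
&=-\omega\int_\ell^\nu(u-c)e^{-u}du .
\end{align*}
A new record is at most $z$ exactly when $u\leq\nu$. Conditioning on the first ring and using induction on $D$, the probability in question is
\begin{equation*}
\omega(\infty)^D-\int_0^\infty D(\omega q)^{D-1}\frac{d(\omega q)}{d\xi}\,d\xi=q(0)^D,
\end{equation*}
because $q\to1$. This proves the claim. For the initial state, it is Eq.~\eqref{eq:recb}.

\emph{Step 4: proof of Eq.~\eqref{eq:recc}.} Let $\ell_j$ be the value of $\ell$ just after the $j$th record, with $\ell_0=y_0$. At a record, $\ell$ jumps to $u$. The jump $\zeta=u-\ell$ has density proportional to $(\ell-c+\zeta)e^{-\zeta}$. This is a mixture of the densities $e^{-\zeta}$ and $\zeta e^{-\zeta}$, so $\E e^{-\zeta}\leq1/2$. Since $\ell$ also increases between records,
\begin{equation*}
\E\big[e^{-\ell_j}\mathbf{1}_{N\geq j}\big]\leq2^{-j}e^{-y_0}.
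\end{equation*}
By Step 3 with $z=y$, the probability of a further record is $1-(1-e^{-\ell_j})^D\leq de^{-\ell_j}$. Hence $\Pr(N>j)\leq2^{-j}de^{-y_0}=2^{-j}\ln d$. $\blacksquare$

\end{document}
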